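\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Optimal Quantification of Volume Changes in a Wave Chaotic Cavity
Whose Shape Is Not Preserved}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A small change in the volume of a wave chaotic cavity is usually measured by
stretching one response signal until it matches another. A simultaneous change
of shape destroys the match. We propose a sensor that instead compares a phase
factor built from the resonant frequencies. It uses no correspondence between
the modes before and after the perturbation. In the standard random matrix
model, we prove that it measures the relative volume change with asymptotic
error $\sigma/\sqrt{J}$. Here $\sigma$ is the strength of the shape change in
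units of the mode spacing, and $J$ is the sum of the squared mode numbers in the
measured band. We also prove that no sensor working in that band can do better,
even by a constant factor. Both results hold as long as $\sigma^2$ is small
compared with the number of modes in the band. For $\sigma\gg1$, a leading order
calculation shows that optimally weighted stretching of a transmitted signal has
an error at least $6.3\sigma^2$ times larger. The sensor requires resolved
resonances, but it tolerates a small fraction of missed and false ones.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

The response of a reverberant cavity to a short pulse, known as a sona, is very
sensitive to the size of the cavity. Taddese \emph{et al.}~\cite{Taddese} used
this sensitivity to study volume changing perturbations (VCP). If the
perturbation is also shape preserving (VCSPP), the perturbed sona is a stretched
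copy of the baseline sona. They found the stretching factor with either the
scattering fidelity or a time reversal mirror, and measured a volume change of
54 parts per million (ppm). When the shape changed as well, stretching no longer
restored the fidelity, and their theory did not give the error of the inferred
volume.

Stretching is also the basic tool of coda wave
interferometry~\cite{Snieder,Lobkis}, where it remains in use~\cite{Malone}. Its
precision for partly decorrelated signals was calculated by Weaver \emph{et
al.}~\cite{Weaver}. The error falls as the $-3/2$ power of the usable duration
of the signal. A shape change limits this duration to the fidelity decay time,
so the error grows rapidly with the deformation. Speckle interferometers detect
extremely small deformations through the same decorrelation~\cite{Graciani}.
Fisher information has been used to design optimal measurements of a specified
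parameter in the presence of detection noise~\cite{Bouchet,Shaibe}. Here the
obstacle is an unknown deformation, which cannot be averaged away by repeating
the measurement.

Resonant frequencies offer another route to the volume. In a nearly spherical
resonator, the mean frequency of a multiplet is insensitive to volume preserving
deformations at first order~\cite{Mehl}. This requires modes that keep their
identity. In any cavity one can count resonances and apply Weyl's law. However,
measured spectra are often incomplete~\cite{Dietz}, and one missed resonance
among $\Lambda$ changes the result by about $1/\Lambda$. To our knowledge, the
best possible precision for a general VCP has not been determined.

In this paper we determine that precision within random matrix theory, and we
construct a sensor that reaches it. Two earlier ideas enter the construction.
One is that the level counting functions of two nearby chaotic systems remain
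strongly correlated~\cite{Goldberg}. The other is that exponentiating a sum of
particle positions removes its integer ambiguity, as in the twist operator of
Refs.~\cite{LSM,Resta}. The new elements are the sensor, its error bound, and
the matching lower bound.

Sec.~\ref{sec:theory} introduces the model and the sensor. Sec.~\ref{sec:sens}
derives the sensitivity of the sensor. Sec.~\ref{sec:limits} shows that this
sensitivity cannot be improved, and compares it with that of the time domain
techniques. Sec.~\ref{sec:disc} discusses magnitudes and practical restrictions,
and Sec.~\ref{sec:concl} concludes. The work is entirely analytical.

\section{Theory and Approach}
\label{sec:theory}

\subsection{Model of a General VCP}

Let the baseline and perturbed cavities have volumes $V$ and $V'$ and resonant
frequencies $f_j$ and $f'_j$. The quantity to be measured is
\begin{equation}
a=\ln(V'/V),
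\end{equation}
which is assumed bounded but not necessarily small. Each spectrum is unfolded
with its own Weyl law,
\begin{equation}
y_j=\frac{8\pi Vf_j^3}{3c^3},\qquad y'_j=\frac{8\pi V'f_j'^3}{3c^3},
\label{eq:weyl}
\end{equation}
where $c$ is the wave speed. For a VCSPP, $y'_j=y_j$.

A change of shape is described by the parametric Gaussian orthogonal ensemble
(GOE). This is the usual model of fidelity decay~\cite{Gorin}, and it has been
tested on unfolded spectra of a microwave billiard with a movable
wall~\cite{Schafer}. Give the real symmetric $M\times M$ matrices the inner
product $\Tr(XY)$, and let $W_0$ and $W$ be independent standard Gaussian
vectors in this space. Their diagonal entries have variance $1$, and their other
entries have variance $1/2$. The levels $y_j$ and $y'_j$ are the eigenvalues of
\begin{equation}
H=sW_0,\qquad H'=\gamma H+\sigma W,
\label{eq:model}
\end{equation}
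where $s^2=2M/\pi^2$ and $\gamma=(1-\sigma^2/s^2)^{1/2}$. The eigenvectors are
$e_j$ and $e'_j$. The limit $M\to\infty$ is always taken first, and bounds on
expectations refer to this limit.

The parameter $\sigma>0$ measures the shape change. For $\sigma\ll1$ it is the
rms shift of a level. For $\sigma\gg1$ each mode is mixed with of order
$\sigma^2$ others. The fidelity amplitude then decays as
$\exp(-\pi^2\sigma^2t/t_H)$, where the Heisenberg time $t_H$ is the inverse of
the mean frequency spacing~\cite{Gorin,Schafer}.

Both $H$ and $H'$ are GOE matrices. We use three known properties of their
spectra.

(G1) The mean level density tends to $1$, uniformly on bounded
intervals~\cite{Mehta}.

(G2) For a piecewise smooth function $g$ of compact support,
\begin{equation}
\Var\sum_jg(y_j)\le\int|\hat g(\tau)|^2\min(2|\tau|,1)\,d\tau,
\end{equation}
where $\hat g(\tau)=\int g(y)e^{-2\pi iy\tau}dy$. This follows from the GOE form
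factor~\cite{Mehta}. In particular, the number of levels in an interval of
length $L\ge2$ has variance $O(\ln L)$. For fixed smooth $g$, the variance of
$\sum_jg(y_j/L)$ is $O(1)$.

(G3) The number of levels in a unit interval has a second moment that is bounded
uniformly in $M$ and in the position of the interval (Theorems 1 and 2 of
Ref.~\cite{Aizenman}).

The perturbed cavity is measured in a frequency band that corresponds to
\begin{equation}
N-\Lambda\le y'\le N.
\end{equation}
Thus $N$ is the mode number at the top of the band, and $\Lambda$ is the mean
number of modes in it. We assume $\Lambda\le(1-\kappa)N$ for a fixed
$\kappa\in(0,1/2)$, and we call the band \emph{wide} if also
$\Lambda\ge\kappa N$. The precision will be governed by
\begin{equation}
J=\int_{N-\Lambda}^Ny^2dy,\qquad \kappa^2N^2\Lambda\le J\le N^2\Lambda.
\end{equation}
Asymptotic statements refer to $\Lambda\to\infty$, and the other parameters may
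vary with $\Lambda$. The letter $C$ denotes constants that do not depend on
these parameters. The symbols $o_P$ and $O_P$ denote orders in probability.

\subsection{Sensing Using the Counting Fidelity}

The sensor takes two lists of resonant frequencies as input. Put $u=3\ln f$ and
$u_j=3\ln f_j$, choose a window width $\ell$, and form
\begin{equation}
Z(u)=\prod_{u-\ell<u_j<u}\exp\left[2\pi i\,\frac{u-u_j}{\ell}\right].
\label{eq:Z}
\end{equation}
Equivalently $Z=e^{2\pi i\nu}$, where $\nu(u)$ is the level counting function
averaged over $(u-\ell,u)$. A level below the window adds $1$ to $\nu$, so it
has no effect on $Z$. Hence $Z$ does not depend on how the modes are numbered,
and a missed resonance affects it only over a range of width $\ell$.

Let $Z'$ be formed in the same way from the perturbed list. Let $I$ be the set
of $u$ whose window lies inside the measured band. We define the \emph{counting
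fidelity}
\begin{equation}
F(\alpha)=\frac{\int_Ie^{2u}\,Z(u+\alpha)\,Z'(u)^*\,du}{\int_Ie^{2u}\,du}.
\label{eq:F}
\end{equation}
The baseline list is assumed to cover every frequency that is called for.

Given a coarse estimate $a_0$, the sensor searches the range
$|\alpha-a_0|\le b/N$. \emph{Among the values of $\alpha$ at which $F(\alpha)$
is real, it returns the one, $\hat a$, at which $F$ is largest.} Ties are broken
arbitrarily, and $a_0$ is returned if there is no such value. The parameter $b$
is the search radius in level spacings. We also write $L=\ell N$, which is about
the number of levels in a window at the top of the band.

The reason for this construction is that individual levels move by more than a
spacing when $\sigma\gg1$, while $\nu$ changes only by about $\sigma/\sqrt L$.
The counting fidelity can therefore be restored to nearly $1$ long after the
scattering fidelity has been lost.

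\section{Sensitivity of the Sensor}
\label{sec:sens}

\subsection{Statement of the Result}

We allow three kinds of error in the lists, with the same statistics in both
unfolded spectra. Each level is displaced by a Gaussian fitting error of
standard deviation $\eta\le1$. Each level is missed with probability $p_1$, as
in Ref.~\cite{Pato}. False levels are added as a Poisson process of density
$p_2$. All errors are independent. Put $p=p_1+p_2$ and
\begin{equation}
\sigma_*^2=\sigma^2+2\eta^2+2pL^2/\pi^2.
\end{equation}

\textbf{Result 1.} \emph{Suppose that}
\begin{equation}
1+\sigma^2=o(L),\qquad L=o(\Lambda),\qquad pL\to0,
\label{eq:cond}
\end{equation}
\emph{and that $|a_0-a|\le b/(2N)$ with probability tending to one. Suppose also
that either (i) $b=1/2$, or (ii) the band is wide, $b\ge1/2$, and
$b^2\ln L=o(L^2)$. Then, for every fixed $R$,}
\begin{equation}
\limsup\ \E\min\left\{\frac{J(\hat a-a)^2}{\sigma_*^2},\,R^2\right\}\le1.
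\label{eq:upper}
\end{equation}

In words, the rms error is at most $\sigma_*/\sqrt J$. The cutoff $R$ is
arbitrary, and serves to discount failures whose probability tends to zero. The
lower bound in Sec.~\ref{sec:lower} uses the same measure of error. For a wide
band, Sec.~\ref{sec:coarse} obtains $a_0$ from the lists themselves.

\subsection{An Exchange Inequality}

The main tool is an inequality that involves no expansion in $\sigma$. Let $T$
be a real function of the two unfolded lists that changes sign when the lists
are exchanged. Suppose that $T$ is Lipschitz in the levels, and that its
derivative with respect to a level at $y$ is at most $g_1(y)$ in magnitude.
Suppose that adding or removing a level at $y$ changes $T$ by at most $g_2(y)$.
Both $g_1$ and $g_2$ are bounded and have compact support. Then
\begin{equation}
\E T^2\le(\sigma^2+2\eta^2)\int g_1^2\,dy+2p\int g_2^2\,dy.
\label{eq:exch}
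\end{equation}
When $p=0$, no hypothesis on $g_2$ is needed.

To prove this, first take lists without errors. The matrices
$H_\pm=(H\pm H')/2$ are independent, because $H$ and $H'$ are jointly Gaussian
with equal variances. Each coordinate of $H_-$ has variance
\begin{equation}
\frac{s^2(1-\gamma)}{2}=\frac{\sigma^2}{2(1+\gamma)}.
\end{equation}
Since $T$ is odd in $H_-$, its mean at fixed $H_+$ is zero. The Gaussian
Poincar\'e inequality states that $\Var G\le v\,\E|\nabla G|^2$ for a Lipschitz
function $G$ of independent Gaussians of variance $v$~\cite{BLM}. Applied to
$H_-$, it gives
\begin{align}
\E T^2&\le\frac{\sigma^2}{2(1+\gamma)}\,\E|\nabla_HT-\nabla_{H'}T|^2\nonumber\\
&\le\frac{\sigma^2}{1+\gamma}\,
\E\left(|\nabla_HT|^2+|\nabla_{H'}T|^2\right).
\end{align}
The gradients $\nabla_Hy_j=e_je_j^{\mathsf T}$ are orthonormal, so
$|\nabla_HT|^2\le\sum_jg_1(y_j)^2$, and likewise for $H'$. Using (G1) and
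$\gamma\to1$, we obtain $\E T^2\le\sigma^2\int g_1^2$. This argument is a
relative of the Gaussian rotation method of Maurey and Pisier~\cite{Pisier}.

Now include the errors, and let $\bar T=\E(T|H,H')$. This function also changes
sign under exchange. Its derivatives are bounded by the convolution of $g_1$
with the density of the fitting error, and convolution does not increase
$\int g_1^2$. Hence $\E\bar T^2\le\sigma^2\int g_1^2$.

It remains to bound $\E\Var(T|H,H')$. The variance of a function of independent
inputs is at most the sum of the mean variances due to each input
separately~\cite{BLM}. For each list, the fitting errors contribute at most
$\eta^2\int g_1^2$, by the Gaussian Poincar\'e inequality. The deletions
contribute at most $p_1(1-p_1)\int g_2^2$. The false levels contribute at most
$p_2\int g_2^2$, by the Poincar\'e inequality for a Poisson
process~\cite{Last}. Adding the terms for both lists proves
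Eq.~(\ref{eq:exch}).

\subsection{Derivation of the Sensitivity}

For the analysis, shift the variable $u$ of each cavity so that it equals the
logarithm of that cavity's unfolded variable. By Eq.~(\ref{eq:weyl}), the
argument $\alpha$ in Eq.~(\ref{eq:F}) is then replaced by $\beta=\alpha-a$, and
\begin{equation}
I=[\ln(N-\Lambda)+\ell,\ \ln N].
\end{equation}
The length $|I|$ is of order $\Lambda/N$. We now regard $F$ as a function of
$\beta$. It is real at the zeros of
\begin{equation}
S(\beta)=\frac1{2\pi}\int_Ie^{2u}\im\left[Z(u+\beta)Z'(u)^*\right]du.
\end{equation}

With probability tending to one, the search range contains $|\beta|\le1/(4N)$
and is contained in $|\beta|\le\beta_m=3b/(2N)$. Let $I^+$ be $I$ enlarged by
$\beta_m$ at each end. Since $b=o(L)$, we have $|I^+|\le C|I|$. Suprema below
are over $|\beta|\le\beta_m$.

\subsubsection{Fluctuation at the true volume}

The quantity $S(0)$ changes sign when the lists are exchanged. A level at $y$
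enters its integrand only for $\ln y<u<\ln y+\ell$, where
$e^{2u}\le e^{2\ell}y^2$. On this range the derivative of the phase with respect
to $y$ has magnitude $2\pi/(\ell y)$. Adding or removing the level changes the
imaginary part by at most $2$. We may therefore take
\begin{equation}
g_1(y)=e^{2\ell}y,\qquad
g_2(y)=\frac{e^{2\ell}\ell y^2}{\pi}\le\frac L\pi\,g_1(y)
\label{eq:g}
\end{equation}
inside the band, and zero outside. Eq.~(\ref{eq:exch}) gives
\begin{equation}
\E S(0)^2\le e^{4\ell}\sigma_*^2J.
\label{eq:score}
\end{equation}
This bound holds for every $\sigma$ and $L$.

\subsubsection{Shape of the fidelity peak}

A superscript $\circ$ will denote lists that have fitting errors but no missed
or false levels. Apply Eq.~(\ref{eq:exch}) to
$D(u)=\nu^\circ(u)-\nu'^\circ(u)$, with $g_1=1/(\ell y)$ on the window. This
gives
\begin{equation}
\E D(u)^2\le C(\sigma^2+\eta^2)/L\to0
\label{eq:D}
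\end{equation}
uniformly on $I$.

The derivative $\dot\nu^\circ=d\nu^\circ/du$ is the number of levels in the
window divided by $\ell$. Its mean is $\rho(u)=e^u(1-e^{-\ell})/\ell$. The
variance of this number of levels is $O(\ln L)$. Indeed, its mean over the
fitting errors obeys (G2), and the fitting errors add a variance $O(\eta)$. Thus
\begin{equation}
\E|\dot\nu^\circ(u)-\rho(u)|\le CN\sqrt{\ln L}/L,\qquad u\in I^+.
\label{eq:dens}
\end{equation}
Integrating $\dot\nu^\circ$ from $u$ to $u+\beta$ gives
\begin{multline}
\left|\nu^\circ(u+\beta)-\nu'^\circ(u)-(e^\beta-1)\rho(u)\right|\\
\le|D(u)|+\int_{u-\beta_m}^{u+\beta_m}|\dot\nu^\circ-\rho|\,du'.
\label{eq:phase}
\end{multline}
The right side does not depend on $\beta$. Its mean tends to zero by
Eqs.~(\ref{eq:D}) and (\ref{eq:dens}), because $b\sqrt{\ln L}/L\to0$.

Next, $Z(u)=Z^\circ(u)$ unless the window contains a missed or false level. The
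set of such $u$ in $I^+$ has mean length at most
$C\ell p\Lambda\le CpL|I|=o(|I|)$. The same holds for $Z'$. Together with
Eq.~(\ref{eq:phase}), this shows that
\begin{equation}
\sup_\beta|F(\beta)-F_0(\beta)|=o_P(1),
\label{eq:unif}
\end{equation}
where
\begin{equation}
F_0(\beta)=\frac{\int_{z_0}^1z\,e^{2\pi iqz}\,dz}{\int_{z_0}^1z\,dz}.
\end{equation}
Here $z=e^u/N$, $z_0=(1-\Lambda/N)e^\ell\ge\kappa$, and
$q=N(e^\beta-1)(1-e^{-\ell})/\ell=N\beta\,[1+o(1)]$.

The function $F_0$ has a single peak in the search range. First,
\begin{equation}
1-\re F_0(\beta)\le C(N\beta)^2.
\label{eq:peak}
\end{equation}
Second, for each $\delta>0$ there is $c_\delta>0$ such that, for large
$\Lambda$,
\begin{equation}
\re F_0(\beta)\le1-c_\delta\quad\text{for}\quad
\delta/N\le|\beta|\le\beta_m.
\label{eq:side}
\end{equation}
In case (i) this holds because $\kappa\delta/2\le|qz|\le4/5$, so $qz$ stays away
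from the integers. In case (ii), $qz$ sweeps an interval of length at least
$\kappa\delta/4$, with a weight $z$ between $\kappa$ and $1$. The mean of
$1-\cos2\pi qz$ is then bounded away from zero.

\subsubsection{Slope and location of the zero}

Differentiating $S$ gives
\begin{equation}
\frac{dS}{d\beta}=\int_Ie^{2u}\dot\nu(u+\beta)
\re\left[Z(u+\beta)Z'(u)^*\right]du.
\end{equation}
It follows that
\begin{multline}
\left|\frac{dS}{d\beta}-\int_Ie^{3u}du\right|
\le N^2\int_I|\dot\nu(u+\beta)-e^u|\,du\\
+CJ\,[1-\re F(\beta)].
\end{multline}
The first term on the right is at most
\begin{equation}
N^2\int_{I^+}|\dot\nu-\rho|\,du+CN^3|I|(\ell+\beta_m).
\end{equation}
We have $\E|\dot\nu-\dot\nu^\circ|\le CpN$ and $N^3|I|\le CJ$. By
Eq.~(\ref{eq:dens}), this expression therefore has mean $o(J)$. Also
$\int_Ie^{3u}du=J[1-O(L/\Lambda)]$. Using Eqs.~(\ref{eq:unif}) and
(\ref{eq:peak}), we conclude that
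\begin{equation}
\left|\frac1J\frac{dS}{d\beta}-1\right|\le C(N\beta)^2+o_P(1)
\label{eq:slope}
\end{equation}
uniformly in $\beta$.

Fix $\delta<1/4$ so small that $C\delta^2<1/4$ in Eq.~(\ref{eq:slope}). With
probability tending to one, $S$ has slope at least $J/2$ on
$|\beta|\le\delta/N$. By Eqs.~(\ref{eq:cond}) and (\ref{eq:score}),
$NS(0)/J=O_P(\sigma_*/\sqrt\Lambda)=o_P(1)$. Hence $S$ has exactly one zero
$\beta_*$ in this range, and $N\beta_*=o_P(1)$.

At this zero, $\re F=1-o_P(1)$. At any other zero,
$\re F\le1-c_\delta+o_P(1)$ by Eq.~(\ref{eq:side}). The sensor therefore selects
$\beta_*$ with probability tending to one. On that event, Eq.~(\ref{eq:slope})
gives
\begin{equation}
\hat a-a=-[1+o_P(1)]\,S(0)/J.
\label{eq:lin}
\end{equation}
Eqs.~(\ref{eq:score}) and (\ref{eq:lin}) imply Eq.~(\ref{eq:upper}). This
completes the proof of Result 1.

\subsection{Obtaining the Coarse Estimate}
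\label{sec:coarse}

For a wide band, Weyl's law supplies $a_0$. Let $\chi\ge0$ be a smooth bump of
fixed shape, scaled to the band, and put
\begin{equation}
a_0=\ln\frac{\sum_j\chi(f_j'^3)}{\sum_j\chi(f_j^3)}.
\label{eq:count}
\end{equation}
The means of the two sums are of order $N$, and their ratio is $V'/V$. By (G2)
and the independence of the errors, their variances are $O(1+pN)$. Therefore
\begin{equation}
N(a_0-a)=O_P\big(\sqrt{1+pN}\big).
\label{eq:coarse}
\end{equation}

\textbf{Corollary.} \emph{Let the band be wide, $\sigma^2=o(N)$, and
$\eta=o(\sigma)$. Suppose that either $p=0$, or $\sigma\ge1$ and}
\begin{equation}
p=o\left(\min\left\{\sigma^{-2},\ \sigma/\sqrt{N\ln N}\right\}\right).
\label{eq:p}
\end{equation}
\emph{Then $L$ and $b$ can be chosen so that Eq.~(\ref{eq:upper}) holds with
$\sigma_*$ replaced by $\sigma$, using only the two lists.}

To see this, let $X=\max\{\sigma^4,(1+pN)\ln N\}$ and
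$Y=\min\{N^2,\sigma^2/p\}$. The hypotheses give $X=o(Y)$. Choose
$L^2=\sqrt{XY}$, and choose $b$ with $1+pN=o(b^2)$ and $b^2\ln N=o(L^2)$. Then
$(pL)^2\le p\sigma^2\to0$, so all the hypotheses of Result 1 hold. Finally
$pL^2=o(\sigma^2)$, so $\sigma_*/\sigma\to1$.

For example, when $\sigma^2=N^{1/3}$, the lists may contain
$o(N^{2/3}/\sqrt{\ln N})$ wrong entries with no asymptotic loss of precision.

\section{Limits on Measuring a General VCP}
\label{sec:limits}

\subsection{A Limit for Every Sensor}
\label{sec:lower}

Suppose that an observer knows $V$, $\sigma$, and the whole baseline matrix $H$.
The observer is also given the exact frequency and mode shape of every perturbed
resonance in the measured band. These data determine the contribution of the
band to the sonas between any number of antennas, for all times. Let $\tilde a$
be any estimate, biased or not, computed from these data and from independent
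noise.

\textbf{Result 2.} \emph{Fix $\delta\in(0,1)$. Let $a$ range over an interval of
width $w\le\delta\Lambda/N$, with $N$, $\Lambda$ and $J$ evaluated at its
center. Then}
\begin{multline}
\sup_a\E\min\{(\tilde a-a)^2,w^2\}\\
\ge\left[(1+C\delta)\frac J{\sigma^2}+C_\delta N^2
+\frac{4\pi^2}{w^2}\right]^{-1},
\label{eq:lower}
\end{multline}
\emph{where $C$ does not depend on $\delta$. In particular, if
$\sigma^2=o(\Lambda)$ and $w=R\sigma/\sqrt J$, then}
\begin{multline}
\liminf\ \sup_a\E\min\left\{\frac{J(\tilde a-a)^2}{\sigma^2},R^2\right\}\\
\ge\frac1{1+4\pi^2/R^2}.
\label{eq:lower2}
\end{multline}

The right side tends to $1$ for large $R$, so the error $\sigma/\sqrt J$ is
optimal, including the constant. Here $w=o(1/N)$, so the bound also applies to
an observer who is given the coarse estimate required in Result 1.

The proof replaces the dilation of the whole spectrum by a deformation that acts
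only near the band. The observer cannot tell the two apart, and the Fisher
information of the deformation can be computed exactly.

Let $\theta$ be the deviation of $a$ from the center of the interval. When
unfolded with the central volume, the observed levels are those values
$e^{-\theta}y'_j$ that lie in $[N-\Lambda,N]$. Choose a smooth function
$0\le h_0\le1$ that equals $1$ on $[-\delta,1+\delta]$ and vanishes outside
$[-2\delta,1+2\delta]$. Put
\begin{equation}
h(y)=y\,h_0\left(\frac{y-N+\Lambda}{\Lambda}\right),
\end{equation}
and let $\varphi_\theta$ be the flow of $dy/d\theta=-h(y)$. For
$|\theta|\le w/2$, its inverse coincides with $y\mapsto e^\theta y$ on the band.
The data are therefore a function, independent of $\theta$, of the matrices $H$
and $\varphi_\theta(H')$. It suffices to prove the bound for an observer who is
given both matrices.

At fixed $H$, the matrix $H'$ is an isotropic Gaussian vector with mean
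$\gamma H$ and variance $\sigma^2$. The matrix $\varphi_\theta(H')$ is its image
under the flow of the smooth vector field $-h(H')$. By the continuity equation,
the derivative of the log likelihood at $\theta=0$ is
\begin{equation}
\operatorname{div}h(H')-\sigma^{-2}\Tr[(H'-\gamma H)\,h(H')].
\label{eq:scorefun}
\end{equation}
The Fisher information $\mathcal I$ is the mean square of this quantity. It is
the same for all $\theta$, because the maps $\varphi_\theta$ form a group.

For a standard Gaussian vector $x$ and a vector field $v$ with Jacobian $Dv$,
two integrations by parts give
\begin{equation}
\E(x\cdot v-\operatorname{div}v)^2=\E|v|^2+\E\Tr[(Dv)^2].
\end{equation}
The Jacobian of the map $H'\mapsto h(H')$ has one eigenvalue for each pair
$j\le k$. It is the divided difference
$h[y'_j,y'_k]=[h(y'_j)-h(y'_k)]/(y'_j-y'_k)$, read as a derivative when
$j=k$~\cite{Bhatia}. Thus
\begin{equation}
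\mathcal I=\frac1{\sigma^2}\E\sum_jh(y'_j)^2+\E\sum_{j\le k}h[y'_j,y'_k]^2.
\label{eq:fisher}
\end{equation}

By (G1), the first term tends to
$\sigma^{-2}\int h^2\le(1+C\delta)J/\sigma^2$. For the second term, we have
$|h|\le CN$ and $|dh/dy|\le C_\delta N/\Lambda$, so that
\begin{equation}
|h[y,y']|\le\frac{C_\delta N}{\Lambda+|y-y'|}.
\end{equation}
The divided difference vanishes unless $y$ or $y'$ lies in the support of $h$,
which has length $O(\Lambda)$. Divide the line into unit cells. By (G3) and the
Cauchy--Schwarz inequality, the mean product of the numbers of levels in any two
cells is bounded. The second term is therefore at most
\begin{equation}
C_\delta\Lambda\sum_{n\in\mathbb Z}\frac{N^2}{(\Lambda+|n|)^2}\le C_\delta N^2.
\end{equation}

Finally we use the van Trees inequality~\cite{Gill}. It states that the mean
square error, averaged over a prior density that vanishes at the ends of its
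interval, is at least $1/(\mathcal I+\mathcal I_0)$. Here $\mathcal I_0$ is the
Fisher information of the prior. For the prior $(2/w)\cos^2(\pi\theta/w)$, it
equals $4\pi^2/w^2$. Apply the inequality to the estimate obtained by moving
$\tilde a$ to the nearest point of the interval. The squared error of that
estimate is at most $\min\{(\tilde a-a)^2,w^2\}$, which proves
Eq.~(\ref{eq:lower}). Since $N^2\sigma^2/J\le C\sigma^2/\Lambda$,
Eq.~(\ref{eq:lower2}) follows on taking $\Lambda\to\infty$ and then
$\delta\to0$.

Eq.~(\ref{eq:lower}) also covers stronger deformations. If the band is wide and
$\sigma^2$ is at least of order $N$, the choice $w=1/N$ shows that the error is
at least of order $1/N$. For exact lists, Eq.~(\ref{eq:count}) attains this
order. The best possible error in a wide band is therefore of order
\begin{equation}
N^{-1}\min\{\sigma/\sqrt N,\ 1\}
\end{equation}
for every strength of the shape change.

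\subsection{Limitation of the Stretching Techniques}
\label{sec:stretch}

We now evaluate the existing technique in the same model, for
$1\ll\sigma^2\ll\Lambda$ and without measurement noise. As in
Ref.~\cite{Weaver}, we compute the variance obtained by linearizing the
condition for a correlation maximum. This is a leading order calculation, and
Results 1 and 2 do not depend on it.

Represent two weakly coupled antennas by independent standard Gaussian vectors
$v_1$ and $v_2$. Mode $j$ contributes to the baseline sona with amplitude
$A_j=(v_1\cdot e_j)(v_2\cdot e_j)$, and $A'_m$ is defined in the same way. The
numerator of the scattering fidelity and the height of a time reversed pulse are
both correlations of the two sonas. Setting the derivative of such a correlation
to zero gives an equation $Q(\beta)=0$, where
\begin{equation}
Q(\beta)=\sum_{j,m}\psi\left(\frac{N-y_j}{\Lambda},
\frac{e^\beta y'_m-y_j}{\sigma^2}\right)A_jA'_m.
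\end{equation}
The kernel $\psi(z,\xi)$ contains the pulse spectrum, uniform loss, and the time
window. We allow any fixed smooth kernel that is supported in $0\le z\le1$ and
is odd and rapidly decreasing in $\xi$. This covers arbitrary weighting over any
fixed number of fidelity decay times. It does not cover windows that reach the
weak fidelity revival at $t_H$~\cite{Stockmann}.

Let $K_{jm}$ be the value of the kernel at $\beta=0$, and let
$U_{jm}=e_j\cdot e'_m$. The variables $(v_1\cdot e_j)(v_1\cdot e'_m)$ have means
$U_{jm}$. By Wick's theorem, the covariance of those with indices $jm$ and $kn$
is $\delta_{jk}\delta_{mn}+U_{jn}U_{km}$. The part of $Q(0)$ that contains the
fluctuations at both antennas is uncorrelated with the remainder. Averaging over
the antennas therefore gives
\begin{align}
\E_vQ(0)^2&\ge\sum_{jmkn}K_{jm}K_{kn}
(\delta_{jk}\delta_{mn}+U_{jn}U_{km})^2\nonumber\\
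&\ge\sum_{jm}K_{jm}^2+\sum_{jk}B_{jk}B_{kj},
\end{align}
where $B_{jk}=\sum_mK_{jm}U_{km}^2$. Now
$\sum B_{jk}B_{kj}\ge-\sum B_{jk}^2$ and $\sum_kU_{km}^2=1$. We obtain the exact
inequality
\begin{equation}
\E_vQ(0)^2\ge\sum_{jk}\Big[\sum_mK_{jm}^2U_{km}^2-B_{jk}^2\Big].
\label{eq:Qvar}
\end{equation}
Each bracket is a variance with respect to the probabilities $U_{km}^2$, so it
is nonnegative.

For $\sigma\gg1$ these probabilities follow the Breit--Wigner
law~\cite{Wigner,Allez}. That is, they give $\xi=(y'_m-y_k)/\sigma^2$ a
Lorentzian distribution with Fourier transform $e^{-\pi^2|\tau|}$. Smooth
averages over this distribution have fluctuations $O(1/\sigma)$, by the Gaussian
Poincar\'e inequality in $W$. By (G2), the sums over $j$ and $k$ may be replaced
by integrals. Let $\hat\psi$ be the Fourier transform in $\xi$. To leading
order, Eq.~(\ref{eq:Qvar}) and the identity $\E_vA_jA'_m=U_{jm}^2$ give
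\begin{align}
\E Q(0)^2&\ge\sigma^2\!\iint|\hat\psi|^2
\big(1-e^{-2\pi^2|\tau|}\big)\,d\tau\,dy,\\
\left|\E\frac{dQ}{d\beta}(0)\right|&\le\frac{2\pi}{\sigma^2}\!
\iint y\,|\tau\hat\psi|\,e^{-\pi^2|\tau|}\,d\tau\,dy,
\end{align}
where $y$ runs over the band. Apply the Cauchy--Schwarz inequality, using
\begin{equation}
\int_{-\infty}^\infty\frac{4\pi^2\tau^2\,d\tau}{e^{2\pi^2|\tau|}-1}
=\frac{2\zeta(3)}{\pi^4}.
\end{equation}
For every kernel, the linearized variance then satisfies
\begin{equation}
\frac{\E Q(0)^2}{[\E\,dQ/d\beta]^2}
\ge\frac{\pi^4}{2\zeta(3)}\frac{\sigma^6}{J}\approx40.5\,\frac{\sigma^6}{J}.
\label{eq:stretch}
\end{equation}

The power $\sigma^6$ agrees with the formula of Ref.~\cite{Weaver} for a usable
duration proportional to $\sigma^{-2}$. The rms error of optimally weighted
stretching thus exceeds $\sigma/\sqrt J$ by a factor of at least $6.3\sigma^2$.
Averaging over a fixed number of antenna pairs changes only the constant.

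\section{Discussion}
\label{sec:disc}

To indicate magnitudes, consider a cavity with the dimensions used in
Ref.~\cite{Taddese}, measured from $6.5$ to $7.5$~GHz. Then
$N\approx1.4\times10^5$, $\Lambda\approx4.8\times10^4$,
$\sqrt J\approx2.5\times10^7$, and $t_H\approx48~\mu$s. A shape change with
$\sigma^2=10$ gives a fidelity decay time of about $0.5~\mu$s. The asymptotic
error $\sigma/\sqrt J$ is then $0.13$~ppm, whereas Eq.~(\ref{eq:stretch}) gives
at least $8$~ppm. The detection threshold estimated in Ref.~\cite{Taddese} for a
VCSPP, set by loss and noise, was $40$~ppm. With $L=3000$, Eq.~(\ref{eq:g})
shows that one missed resonance changes $S(0)/J$ by at most about $0.2$~ppm. The
same error changes a plain mode count by about $20$~ppm. These figures are
evaluations of the formulas, and three restrictions apply to them.

First, the resonances must be resolved and the lists must be nearly complete.
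The aluminum cavity of Ref.~\cite{Taddese} does not meet this condition at
$7$~GHz, where its linewidth is about ten mode spacings. Natural candidates are
superconducting cavities, elastic resonators of high quality, and ordinary
cavities at lower frequency. Harmonic inversion can extract moderately
overlapping resonances~\cite{Kuhl}, but its errors need not be independent. We
claim no improvement for strongly overlapping modes.

Second, we used only the leading term of Weyl's law. If the deformation changes
the lower order terms by $\Delta(y)$ levels, the estimate shifts at first order
by $J^{-1}\int y\,\Delta(y)\,dy$. Stretching of sonas has a shift of the same
kind. For a perfectly conducting electromagnetic cavity the surface area term is
absent~\cite{Balian}, but the curvature term can be comparable to the
statistical error.

Third, the results are statements about the model of Eq.~(\ref{eq:model}), with
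$\sigma$ constant over the band. The model describes a fully chaotic cavity
under a global deformation. Over frequency ranges larger than the inverse period
of the shortest orbit, real spectra are more rigid than the GOE~\cite{Berry}, and
the lower bound may then be too pessimistic. This is why Results 1 and 2 were
derived for narrow bands as well as wide ones.

Within these restrictions, the sensor applies where volume and shape change
together. Examples are nonuniform thermal contraction during cooling, and an
exchange of gas that also flexes the walls. For such perturbations the advantage
over stretching grows with frequency, because $\sigma$ does.

\section{Conclusion}
\label{sec:concl}

A precise measurement of a volume change does not require the shape of a wave
chaotic cavity to be preserved. The counting fidelity can be restored by
rescaling the frequency axis even when the modes have been thoroughly mixed. In
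the random matrix model, the resulting error is $\sigma/\sqrt J$ for
$\sigma^2\ll\Lambda$, and no sensor using the same band has a smaller error. It
grows linearly with the deformation, whereas the error of stretching grows as
the cube. Whether a similar gain is possible for strongly overlapping modes
remains open.

\end{document}
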